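# Critical saturation of the W mass jump at the electroweak phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how critical Higgs fluctuations affect the strength of the electroweak transition, measured by the jump $\Delta m_W$ of the gauge-invariant vector screening mass. Near the endpoint of the first-order line, the usual mapping onto the Ising model would give $\Delta m_W\propto(x_c-x)^{0.326}$, where $x=\lambda_3/g_3^2$. We show that this is the first term of an infrared-divergent series. Summing the series gives $|\Delta m_W|=R\,m_H\propto(x_c-x)^{0.630}$, where $m_H$ is the Higgs screening mass and $R$ is universal. We compute $R$, and the crossover between the two laws, to next-to-leading order in the $\varepsilon$-expansion. Extrapolation to three dimensions gives $R\approx2$.

## I. INTRODUCTION

Much of the interest in the electroweak phase transition comes from its possible role in baryogenesis [1], which depends on how strong the transition is. When it is weak, the Higgs field is light at the critical temperature and the loop expansion fails in the infrared.

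Gleiser and Kolb [2] estimated the missing corrections by matching the 1-loop potential near its spinodal temperature $T_2$ to a Ginzburg–Landau model. They replaced the exponent $\nu=1/2$ by its $\varepsilon$-expansion value $0.63$. This multiplies the Higgs screening mass by $[(T-T_2)/(T+T_2)]^{0.13}$, and they concluded that fluctuations weaken the transition. Their method was confined to a neighborhood of the symmetric minimum, so it did not determine any discontinuity between the phases.

The phase diagram has since been established. With hypercharge neglected, static properties follow from the three-dimensional theory [3]

$$
S=\int d^3r\left[\tfrac12{\rm Tr}F_{ij}^2+|D_i\Phi|^2+m_3^2\Phi^\dagger\Phi+\lambda_3(\Phi^\dagger\Phi)^2\right],\qquad x=\frac{\lambda_3}{g_3^2},\quad y=\frac{m_3^2}{g_3^4}.\tag{1.1}
$$

Its first-order line ends at $x_c\simeq0.1$, corresponding to a zero-temperature Higgs mass of $72(2)$ GeV. The endpoint is in the three-dimensional Ising class [4]. Precise results also exist for small $x$ and for the crossover at the physical Higgs mass [5].

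Near the endpoint, a generic singlet local operator mixes linearly with the Ising magnetization. Its jump therefore vanishes as $(x_c-x)^\beta$, with $\beta=0.326$. In perturbation theory the W mass is proportional to the Higgs expectation value, so one might expect the order-parameter exponent to govern it too. Lattice data for the Landau-gauge W mass have been interpreted in this way [6].

We will show that this expectation fails. Let $m_H=1/\xi$ be the scalar screening mass, and let $m_W$ be the mass in the gauge-invariant vector channel. As $x\to x_c$ along the first-order line,

$$
|\Delta m_W|=R\,m_H\left[1+O\big((m_H/g_3^2)^{\hat\omega}\big)\right]\propto(x_c-x)^\nu,\qquad\hat\omega\simeq0.6.\tag{1.2}
$$

The constant $R$ does not depend on the strength of the W–Higgs coupling. In $d=4-\varepsilon$ spatial dimensions,

$$
R=\frac{9}{2\pi\sqrt\varepsilon}\left[1+\left(\frac{11}{18}+\frac{\ln3}{2}-\frac{\pi}{4\sqrt3}\right)\varepsilon+O(\varepsilon^2)\right].\tag{1.3}
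$$

The jump is thus smaller than the Landau prediction by a factor $(x_c-x)^{0.13}$. It is smaller than the linear Ising prediction by a factor $(x_c-x)^{0.30}$.

The mechanism is that the worldline of the W acts as a line of magnetic field in the Ising model. That identification is not ours. Allais and Sachdev made it for a localized fermion [7], and Cuomo, Giombi and Tizzano for a heavy particle coupled to a critical Ising sector [8]. The fixed point of the line was studied in Refs. [7,9–11]. The line has also been considered in an ordered bulk [9], in critical adsorption and at finite temperature [12]. To our knowledge, the law (1.2) for the electroweak transition, the amplitude (1.3) and the crossover function of Section 3.3 are new.

The derivation is a renormalization-group (RG) argument. It uses two published results, which are established numerically rather than rigorously:

* **(A)** The endpoint of (1.1) is an Ising critical point at which the vector channel remains massive [4].
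* **(B)** A line of magnetic field in the critical Ising model flows to a stable fixed point. The lowest nontrivial operator on the line has dimension $1+\hat\omega\simeq1.6$ [9,10].

Section II sets up the effective theory and locates the infrared problem. Section III derives the scaling law, its amplitude and the crossover. Section IV gives non-perturbative checks and estimates the size of the effect. We conclude in Section V.

## II. A MASSIVE STATE IN THE CRITICAL REGION

By (A), the singlet sector at distances large compared with $1/g_3^2$ is described by

$$
S_I=\int d^dr\left[\tfrac12(\partial\phi)^2+\tfrac12r_0\phi^2+\frac{\lambda_0}{24}\phi^4-H\phi\right]\tag{2.1}
$$

with $d=3$. The reduced Ising temperature $t$ and the field $H$ are analytic functions of $x$ and $y$. The first-order line is $H=0$, $t<0$. On it $t\propto x-x_c$, and the two phases have $\langle\phi\rangle=\pm v$. We will need [13]

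$$
\Delta_\phi=0.51815,\qquad\nu=0.62997,\qquad\beta=\nu\Delta_\phi,\qquad v\propto\xi^{-\Delta_\phi}.\tag{2.2}
$$

The theory (1.1) has an exact custodial isospin symmetry, under which $\phi$ is a singlet. Regard one spatial direction $\tau$ as Euclidean time. The W is the lightest isovector state, so it cannot decay into Ising quanta. At momenta small compared with $m_W$, its correlator is a sum over a single path $X(\tau)$, with action

$$
S=S_I+\int d\tau\left[m_0+\tfrac12m_0\dot X^2-h_0\,\phi(\tau,X)+\cdots\right].\tag{2.3}
$$

The coefficients arise from distances of order $1/g_3^2$ and are analytic in $x$ and $y$. The dots denote operators of dimension greater than 1, which are irrelevant on a line.

The reflection $\phi\to-\phi$ is not a symmetry of (1.1), so nothing forbids $h_0$. At tree level $|h_0|=g_3/2$. We exclude an accidental zero of $h_0$ at the endpoint, and choose the sign of $\phi$ so that $h_0>0$.

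Consider first a straight path; recoil is restored in Section 3.1. The mass is $m_0+E$, where

$$
E=-\lim_{L\to\infty}\frac1L\ln\Big\langle e^{h_0\int_0^Ld\tau\,\phi(\tau,0)}\Big\rangle=-\sum_{n\ge1}\frac{h_0^n}{n!}W_n.\tag{2.4}
$$

Here $W_n$ is the connected $n$-point function on the line, integrated over $n-1$ of its points. We write $E_\pm$ for the values in the two phases and $\Delta m=E_--E_+$. Only odd $n$ contribute to $\Delta m$. The term $n=1$ is the linear Ising rule,

$$
\Delta_{\rm lin}=2h_0v\propto(x_c-x)^\beta.\tag{2.5}
$$

The singular part of $W_n$ scales as $\xi^{n-1-n\Delta_\phi}$. The expansion parameter in (2.4) is therefore

$$
h_0\,\xi^{1-\Delta_\phi}=h_0\,\xi^{0.482},\tag{2.6}
$$

which diverges at the endpoint. A local operator involves no integration along a line, so its higher terms fall off with $\xi$. This is why the linear rule holds for $\langle\Phi^\dagger\Phi\rangle$ and fails for a mass.

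## III. INFRARED CORRECTIONS TO THE W MASS

### 3.1 THE SCALING LAW

The growth of (2.6) is the RG flow away from the uncoupled line. By (B), the flow ends at a stable fixed point. Let $\hat u$ be the leading irrelevant coupling on the line there. Let $u_b$ be the leading irrelevant coupling in the bulk, whose exponent is $\omega\simeq0.83$.

Since $E$ is a free energy per unit length, rescaling lengths by $b$ gives

$$
E_\pm(t,H,\hat u,u_b)=E_{<b}+b^{-1}E_\pm\big(b^{1/\nu}t,\;b^{3-\Delta_\phi}H,\;b^{-\hat\omega}\hat u,\;b^{-\omega}u_b\big).\tag{3.1}
$$

The term $E_{<b}$ comes from the eliminated short-distance modes. It is a function of the couplings alone. The coexisting phases have the same couplings, so $E_{<b}$ cancels in their difference. Setting $H=0$ and $b=\xi$, we find

$$
\Delta m=\xi^{-1}\left[R+c_1\hat u\,\xi^{-\hat\omega}+c_2u_b\,\xi^{-\omega}+\cdots\right].\tag{3.2}
$$

The number $R$ is evaluated with all irrelevant couplings set to zero, and so it is universal. The bare coupling $h_0$ survives only in $\hat u$, and through its sign, which determines the phase in which the W is lighter.

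Now restore recoil. In units of $\xi$, the coefficient of $\dot X^2/2$ in (2.3) is $m_W\xi$. The slope of the path, averaged over a length $\xi$, is therefore of order $(m_W\xi)^{-1/2}$. By rotational symmetry, the energy changes only at second order in this slope. Fluctuations of shorter wavelength renormalize $m_0$ and $\hat u$. Recoil thus adds a term of relative order $m_H/m_W$ to (3.2). Since $\hat\omega<\omega<1$, we obtain Eq. (1.2).

Equation (3.1) also applies when the temperature is varied through the endpoint at $x=x_c$. Then $H\propto T-T_c$ dominates over $t$, and the singular part of $m_W$ scales as

$$
m_H\propto|T-T_c|^{1/(3-\Delta_\phi)}=|T-T_c|^{0.403}.\tag{3.3}
$$

The linear rule would give $|T-T_c|^{0.209}$.

### 3.2 THE UNIVERSAL AMPLITUDE

We work in $d=4-\varepsilon$ with minimal subtraction. Write $u=\lambda/16\pi^2$ and $\bar\mu^2=4\pi e^{-\gamma}\mu^2$. The bare couplings are [7,9]

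$$
\lambda_0=\mu^\varepsilon\lambda\Big(1+\frac{3u}{\varepsilon}+\cdots\Big),\qquad h_0=\mu^{\varepsilon/2}h\Big(1+\frac{uh^2}{12\varepsilon}+\cdots\Big),\tag{3.4}
$$

and the two-loop beta functions are

$$
\beta_u=-\varepsilon u+3u^2-\frac{17}{3}u^3,\qquad
\beta_h=-\frac\varepsilon2h+\frac{uh^3}{6}+u^2\Big(\frac h{12}-\frac{h^3}4-\frac{h^5}{12}\Big).\tag{3.5}
$$

Their stable zero is

$$
u_*=\frac\varepsilon3+\frac{17}{81}\varepsilon^2+O(\varepsilon^3),\qquad h_*^2=9+\frac{73}{6}\varepsilon+O(\varepsilon^2).\tag{3.6}
$$

Wave-function renormalization begins at order $u^2$ and is not needed below.

Although $h_*$ is not small, the series (2.4) is ordered in $\lambda$. Expand around a background $v$ in which the scalar has mass $m\equiv m_H$. Then $v\sim m\lambda^{-1/2}$, and the cubic vertex $\lambda v$ is of order $\lambda^{1/2}$. It follows that $W_n=O(\lambda^{(n-2)/2})$. To find $\Delta m$ at relative order $\lambda$, we need $W_3$ at tree level and $W_1=v$ at one loop.

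**The line.** Integrating a propagator along the line gives the Green function $K(r)$ of $-\nabla^2+m^2$ in $D=3-\varepsilon$ transverse dimensions. Hence

$$
E=-h_0v-\frac{h_0^2}{2}K(0)+\frac{\lambda_0vh_0^3}{6}\,I+O(\lambda),\qquad I=\int d^Dr\,K(r)^3.\tag{3.7}
$$

The $O(\lambda)$ terms are even in $v$. The next odd terms are $O(\lambda^{3/2})$.

To evaluate $I$, split the integral at a radius $\rho\ll1/m$. For $r<\rho$ use the massless form $K=\Gamma(D/2-1)/(4\pi^{D/2}r^{D-2})$, which gives

$$
\frac1{16\pi^2}\Big[\frac1{2\varepsilon}+\ln\rho+\frac12(\ln4\pi+\gamma+1)\Big].
$$

For $r>\rho$ set $D=3$ and $K=e^{-mr}/4\pi r$, which gives $-[\ln(3m\rho)+\gamma]/16\pi^2$. With $\ell=\ln(\bar\mu/m)$, the sum is

$$
\mu^{2\varepsilon}I=\frac1{16\pi^2}\Big[\frac1{2\varepsilon}+\ell-\ln3+\frac12\Big].\tag{3.8}
$$

In (3.7) this pole cancels the one in $h_0$, leaving

$$
\Delta m=2h\,\mu^{\varepsilon/2}v\left[1-\frac{uh^2}{6}\Big(\ell-\ln3+\frac12\Big)+O(u^2)\right].\tag{3.9}
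$$

**The bulk.** It remains to express $v$ through the pole mass $m$. At one loop, the equation of state and the inverse propagator are

$$
\frac Hv=r_0+\frac{\lambda_0v^2}{6}+\frac{\lambda_0}{2}A,\qquad
\Gamma(p)=p^2+r_0+\frac{\lambda_0v^2}{2}+\frac{\lambda_0}{2}A-\frac{\lambda_0^2v^2}{2}B(p).\tag{3.10}
$$

The tadpole $A$ and the on-shell bubble $B$ are

$$
\mu^\varepsilon A=-\frac{m^2}{16\pi^2}\Big[\frac2\varepsilon+2\ell+1\Big],\qquad
\mu^\varepsilon B\big|_{p^2=-m^2}=\frac1{16\pi^2}\Big[\frac2\varepsilon+2\ell+2-\frac\pi{\sqrt3}\Big],\tag{3.11}
$$

where we used $\int_0^1\ln(1-z+z^2)\,dz=\pi/\sqrt3-2$.

At $H=0$ the equation of state removes $r_0$ and $A$ from $\Gamma$, so that $m^2=\lambda_0v^2/3-\lambda_0^2v^2B/2$. The pole of $B$ cancels the one in $\lambda_0$, and

$$
\mu^{\varepsilon/2}v=m\sqrt{\frac3\lambda}\left[1+\frac{3u}{2}\Big(\ell+1-\frac{\pi}{2\sqrt3}\Big)+O(u^2)\right].\tag{3.12}
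$$

**The ratio.** Combining (3.9) and (3.12),

$$
\frac{\Delta m}{m}=\frac{h}{2\pi}\sqrt{\frac3u}\left[1+\frac{3u}2\Big(\ell+1-\frac\pi{2\sqrt3}\Big)-\frac{uh^2}6\Big(\ell-\ln3+\frac12\Big)+O(u^2)\right].\tag{3.13}
$$

At the fixed point, $3u_*/2$ and $u_*h_*^2/6$ both equal $\varepsilon/2$ to leading order. The dependence on $\ell$ therefore cancels between the bulk and the line, as (3.2) requires. The bracket becomes

$$
1+\frac\varepsilon2\Big(\frac12+\ln3-\frac{\pi}{2\sqrt3}\Big).
$$

By (3.6), the prefactor is $(9/2\pi\sqrt\varepsilon)(1+13\varepsilon/36)$. The product is Eq. (1.3). Numerically,

$$
R=\frac{1.432}{\sqrt\varepsilon}\left[1+0.707\,\varepsilon+O(\varepsilon^2)\right].\tag{3.14}
$$

The same formulas apply on the critical isotherm $r_0=0$. There (3.10) and (3.11) give

$$
\mu^{\varepsilon/2}v=m\sqrt{\frac2\lambda}\left[1+\frac u2\Big(3\ell+\frac52-\frac\pi{\sqrt3}\Big)+O(u^2)\right].\tag{3.15}
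$$

Let $R'm_H$ be the difference between the W masses on the two sides of the endpoint, taken at equal $m_H$. The line factor in (3.9) cancels in the ratio to $R$, and

$$
\frac{R'}R=\sqrt{\frac23}\left[1+\frac{\varepsilon}{12}\Big(\frac\pi{\sqrt3}-1\Big)+O(\varepsilon^2)\right].\tag{3.16}
$$

At $\varepsilon=1$ the correction is 7%, and $R'/R\approx0.87$.

### 3.3 CROSSOVER FROM THE LINEAR RULE

Keep the bulk at its fixed point, and let $h$ run from 0 to $h_*$. Define

$$
s=\frac{h^2(\bar\mu=m)}{h_*^2},\qquad w=\Big(\frac{\Delta m}{Rm}\Big)^2.
$$

Equation (3.13) gives

$$
w=s\left[1-\varepsilon\big(\ln3-\tfrac12\big)(1-s)+O(\varepsilon^2)\right].\tag{3.17}
$$

By (3.5) and (3.17), $dw/d\ln m$ is a cubic polynomial in $w$ through order $\varepsilon^2$. It vanishes at $w=0$ and $w=1$. Its slopes at these points are the RG eigenvalues $-a$ and $\hat\omega$, where

$$
a=2(1-\Delta_\phi)=\varepsilon-\frac{\varepsilon^2}{54}+\cdots,\qquad\hat\omega=\varepsilon-\frac{41}{27}\varepsilon^2+\cdots.
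$$

These four conditions fix the cubic:

$$
\frac{dw}{d\ln m}=-w(1-w)\left[a(1-w)+\hat\omega w\right]+O(\varepsilon^3).\tag{3.18}
$$

In terms of $q=w/(1-w)$, this reads $dq/d\ln m=-q(a+\hat\omega q)/(1+q)$. We integrate, and fix the constant by requiring $\Delta m\to\Delta_{\rm lin}$ as $q\to0$. The result is

$$
\Delta m=R\,m_H\sqrt{\frac q{1+q}},\qquad
q\Big(1+\frac{\hat\omega q}{a}\Big)^{a/\hat\omega-1}=\Big(\frac{\Delta_{\rm lin}}{R\,m_H}\Big)^2.\tag{3.19}
$$

This expresses the corrected jump through the uncorrected one and the Higgs mass, with no further parameter. At leading order $a=\hat\omega$, and it reduces to

$$
\frac1{(\Delta m)^2}=\frac1{\Delta_{\rm lin}^2}+\frac1{(R\,m_H)^2}.\tag{3.20}
$$

## IV. NON-PERTURBATIVE CHECKS AND ESTIMATES

### 4.1 EXACT BOUNDS

Equation (3.20) has two qualitative features. The jump increases with the coupling, and it never exceeds the linear estimate. For a straight line in the nearest-neighbor Ising model, both can be proved in any dimension and at any temperature.

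Take a finite box with all boundary spins $+$ or all $-$, and apply a field $h\ge0$ to $L$ consecutive sites. The analogue of $\Delta m$ is

$$
\mathcal D(h)=\frac1L\ln\frac{\langle e^{h\sum_i\sigma_i}\rangle_+}{\langle e^{h\sum_i\sigma_i}\rangle_-},\qquad
\mathcal D'(h)=\frac1L\sum_{i=1}^L\big[\langle\sigma_i\rangle_{+,h}-\langle\sigma_i\rangle_{-,h}\big].\tag{4.1}
$$

Each bracket is non-negative by the FKG inequality [14]. Ding, Song and Sun [15] proved that, in any finite Ising ferromagnet, the difference of $\langle\sigma_i\rangle$ between $+$ and $-$ boundary conditions is largest when all external fields vanish. Each bracket is therefore at most $2\langle\sigma_i\rangle_{+,0}$.

Now integrate from $\mathcal D(0)=0$, and take first the box and then $L$ to infinity. The limit in $L$ exists because, by FKG, each expectation in (4.1) is supermultiplicative in $L$. We conclude that $\mathcal D$ is non-decreasing and that

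$$
0\le\mathcal D(h)\le\min\{2hv,\ \mathcal D(\infty)\}.\tag{4.2}
$$

In the scaling region $\mathcal D(\infty)=R\,m_H$, by (3.2). Fluctuations can thus only reduce the jump of a static source below its linear estimate. No coupling, however strong, can make the jump exceed $R\,m_H$.

Monotonicity also shows that $R$ cannot vanish accidentally in $d=3$. The scaling function $\xi\,\Delta m$ is positive when (2.6) is small, and it rises from there to $R$.

### 4.2 TWO AND THREE DIMENSIONS

In $d=2$ the amplitude follows from known exact results [16]. At $h=\infty$ the line is a wall of $+$ spins that cuts the plane in two. In the $-$ phase, each side of the wall is completely wetted and carries one interface of tension $\sigma_I$. Hence $\Delta m=2\sigma_I$. The inverse correlation length of the ordered phase is also $2\sigma_I$, so

$$
R(d=2)=1.\tag{4.3}
$$

By (4.2), the jump is then at most of order $|t|$ for every $h$, whereas the linear rule gives $|t|^{1/8}$. In two dimensions, therefore, the failure of the linear rule does not depend on any RG argument.

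For $d=3$, Eq. (3.14) gives $1.43$ at leading order and $2.45$ at next-to-leading order. Assuming that $R$ varies smoothly with $d$, we can also fix an $\varepsilon^2$ term by imposing (4.3). Doing so in the series for $R$, for $R^2$ and for $1/R$ gives $R=1.93$, $1.87$ and $2.20$, respectively. We adopt $R\approx2$. The spread of these values is only a guide to the uncertainty.

We can also estimate roughly where saturation begins. The renormalized coupling of the ordered Ising phase is $3\chi/(\xi^3v^2)\simeq14$, where $\chi$ is the susceptibility [17]. Taking $\chi\approx\xi^2$ and the tree-level value $h_0\approx g_3/2$, we find $\Delta_{\rm lin}\approx0.46\,(g_3^2m_H)^{1/2}$. This equals $R\,m_H$ at

$$
m_H\approx0.05\,g_3^2.\tag{4.4}
$$

At that point Eq. (3.19), with $a=0.96$ and $\hat\omega=0.6$, reduces the jump by about a third. The scale (4.4) lies well below $m_W\sim g_3^2$, which supports treating the worldline as straight throughout the crossover.

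## V. CONCLUSION

Near the electroweak endpoint the W polarizes the Higgs field out to a distance $\xi$. Inside that region it is insensitive to the phase that surrounds it. The jump of its mass then saturates at a universal multiple of the Higgs screening mass. This makes quantitative the weakening anticipated in Ref. [2]. The power $0.13$ found there reappears, but it multiplies the distance to the endpoint rather than the distance to a spinodal.

The argument used only that the state is massive, stable and coupled to the order parameter. It applies equally to the Debye mass and to the energies of screened static charges [18], whose ultraviolet divergences cancel in the jump. All of these must jump by $\pm R\,m_H$. The ratio of any two such jumps therefore tends to $\pm1$, a prediction that does not depend on our estimate of $R$.

A lattice test must extract the masses at separations larger than $\xi$. At shorter separations $r$, within the saturated regime, the plane-averaged correlator carries a known extra factor $r^{-2\Delta_e}$ from the ends of the line [7,8], with $\Delta_e=0.108(5)$ [11]. This would shift a fitted mass by about $0.2/r$.

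The result has limits. The three-dimensional exponent rests on (A) and (B), and the value $R\approx2$ is an extrapolation. We have neglected hypercharge. The standard model at its physical Higgs mass lies outside the critical region. The prediction concerns the theory (1.1) near its endpoint, and the extensions of the standard model that reduce to it.
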